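\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\diam}{diam}

\title{A short proof of Gou\'er\'e's criterion\\ for subcritical regimes in continuum percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider unions of random balls generated by a stationary point process. The radii may be unbounded and dependent, and small balls may accumulate everywhere. Gou\'er\'e gave conditions under which the component of the origin is bounded and its diameter has finite moments. We give a short proof of his theorem in full generality, with an explicit constant. We sort finite connected unions of balls by their diameter. One induction on the number of balls then gives a closed-form tail bound, and all the conclusions follow by integrating it.
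\end{abstract}

\section{Introduction and statement of the main results}

\subsection{Introduction}

In this paper, we simplify the proof of the main theorem of Gou\'er\'e's article \cite{G09}, a sufficient condition for a union of random balls to be subcritical. We review the result and its known proof, and then explain what we do differently.

\subsubsection*{The Poisson Boolean model}
Take a Poisson process of density $\lambda$ in $\R^d$, $d\ge 2$, and use its points as the centers of balls whose radii are independent copies of a random variable $R$. Let $S$ be the component of the origin in the union of the balls. If $E(R^d)=\infty$, the balls cover $\R^d$ (see \cite{MR}). Hall \cite{Hall} used a branching process to show that $S$ is bounded for small $\lambda$ when $E(R^{2d-1})<\infty$. Gou\'er\'e \cite{G08} showed that $E(R^d)<\infty$ is enough. He also showed that, for small $\lambda$, the diameter of $S$ has a moment of order $s>0$ exactly when $E(R^{d+s})<\infty$.

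\subsubsection*{Dependent radii and infinitely many scales}
In \cite{G09}, Gou\'er\'e extended these sufficient conditions to stationary processes with a weak independence property, allowing infinitely many balls in a bounded region. This is Theorem~\ref{t:main} below. His proof has three parts.
\begin{enumerate}
\item A quadratic inequality is proved for the probability of crossing an annulus with balls whose radii lie between two cut-offs.
\item This inequality is analyzed three times, each step using the previous one. The probability stays small; hence it tends to $0$; hence it is integrable against a suitable power.
\item The cut-offs are removed. The upper one requires a second crossing event and a second estimate on large balls.
\end{enumerate}
Variants of the annulus scheme appear in \cite{CG,G10,GT,JJL}. Short versions for the Poisson model can be found in \cite{G10} and, with rectangles in the plane, in Penrose's paper \cite{Pen}. They do not cover Theorem~\ref{t:main}, for which the only proof we know is the original one.

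\subsubsection*{The present proof}
We keep the basic idea of \cite{G08,G09}: a large connected set without large balls contains two distant smaller ones, so that a probability gets squared. Two changes remove most of the remaining work.

First, we replace annulus crossings by finite connected unions of balls whose diameter lies in $(r,3r]$. Such a set cannot contain a very large ball, so its presence is automatically a local event. Yet every finite connected union of balls is of this kind for some $r$, so nothing is left out. One family of events is therefore enough. There are no cut-offs on the radii, and no truncated model has to be compared with the true one.

Second, we write the quadratic inequality with a maximum in place of a sum. The recursion can then be solved exactly. A one-line induction on the number of balls, run at all scales at once, replaces the three-step analysis. It gives an explicit tail bound (Proposition~\ref{p:key}), from which boundedness and all the moments follow by the same integration.

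\subsection{Some notation}

Let $d\ge1$. We write $B(x,r)$ for the open Euclidean ball of $\R^d$ with center $x$ and radius $r$, and $|\cdot|$ for volume.

Throughout, $\xi$ is a point process on $\R^d\times(0,\infty)$ that is stationary under translations of $\R^d$ and has a locally finite intensity measure. This measure is then of the form $|\cdot|\otimes\mu$, where $\mu$ is a locally finite measure on $(0,\infty)$, possibly of infinite mass. The \emph{balls of $\xi$} are the sets $B(c,r)$ with $(c,r)\in\xi$. Their union is $\Sigma$, the component of the origin in $\Sigma$ is $S$, and
\[
M=\sup\{\|x\| : x\in S\}.
\]
When the origin is not covered, $S=\varnothing$ and $M=0$.

\subsection{Boolean model induced by a stationary point process}

The following statement is Theorem 1.3 of \cite{G09}, with an explicit value of $D$.

\begin{theorem}[Gou\'er\'e]\label{t:main}
Let $C>0$ and $D=\frac18(20C+15)^{-4d}$. Suppose that:
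\begin{itemize}
\item[\textup{B0.}] whenever $r>0$ and $\|x\|\ge Cr$, the restrictions of $\xi$ to $B(0,r)\times(0,r]$ and to $B(x,r)\times(0,r]$ are independent;
\item[\textup{B1.}] $r^d\mu([r,\infty))\le D$ for every $r>0$;
\item[\textup{B2.}] $\int_{[1,\infty)}\beta^d\,\mu(d\beta)<\infty$.
\end{itemize}
Then $S$ is bounded with probability one. Furthermore, $E(M^s)<\infty$ for every $s>0$ such that
\begin{itemize}
\item[\textup{B3.}] $\int_{[1,\infty)}\beta^{d+s}\,\mu(d\beta)<\infty$.
\end{itemize}
\end{theorem}

\begin{remarks}\leavevmode
\begin{enumerate}
\item As in \cite{G09}, the same $D$ works for all $s$.
\item Poisson processes satisfy B0 with $C=2$. This gives the sufficient conditions in Theorems 1.1 and 1.2 of \cite{G09}, and those of \cite{G08}.
\item Section 2.3 of \cite{G09} also contains variants whose hypotheses are stated in terms of the crossing events of that paper. We do not discuss them.
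\end{enumerate}
\end{remarks}

Section~\ref{s:proof} contains the whole proof. It uses no result from percolation theory.

\subsection{Quantitative bounds}

Our tail bound also has the following consequences, which we derive in Section~\ref{s:quant}.

\begin{theorem}\label{t:quant}
Suppose that \textup{B0} and \textup{B1} hold.
\begin{enumerate}
\item For every $s>0$ there is a finite constant $A=A(d,C,s)$ such that
\[
E(M^s)\le A\int_{(0,\infty)}\beta^{d+s}\,\mu(d\beta).
\]
\item Let $\gamma=\ln 2/\ln(4C+3)$. If $\mu([r,\infty))=O(e^{-ar^\gamma})$ as $r\to\infty$ for some $a>0$, then $P(M>r)=O(e^{-br^\gamma})$ for some $b>0$.
\end{enumerate}
\end{theorem}

\begin{remark}
Consider the stable marriage of Poisson and Lebesgue \cite{HHP} with a small appetite. By Section 5 of \cite{G09}, the closure of the claimed set is covered by the balls of a process that satisfies B0 with $C=7$, B1, and $\mu([r,\infty))=O(e^{-ar^d})$ for some $a>0$. It is deduced there that the diameter of the claimed component of the origin has all moments. The second item gives a stretched exponential bound on its tail.
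\end{remark}

\section{Proof of Theorem \ref{t:main} (boundedness and moments)}\label{s:proof}

\subsection{Some further notation}

A \emph{piece} is a nonempty connected set that is the union of finitely many balls of $\xi$. For an integer $n\ge0$ and a real $r>0$, let
\[
V_n(r)=\bigl\{x\in\R^d :\ B(x,r)\text{ meets a piece $K$ made of at most $n$ balls, with } r<\diam K\le 3r\bigr\}.
\]
With a measurable enumeration of $\xi$, the condition $x\in V_n(r)$ is a countable union of Borel conditions on $x$, $r$ and finitely many points of $\xi$. It is thus jointly measurable, which justifies our uses of Tonelli's theorem. By stationarity,
\[
\pi_n(r)=P\bigl(x\in V_n(r)\bigr)
\]
is the same for all $x$. Note that $\pi_0=0$.

Set $\rho=4C+3$ and $\kappa=2(5\rho)^{2d}$, so that $D=1/(2\kappa^2)$. Define two functions from $(0,\infty)$ to $[0,\infty]$ by
\[
h(r)=\kappa^2r^d\mu([r,\infty)),\qquad
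\varphi(r)=\sup_{k\ge0}\,h(\rho^{-k-1}r)^{2^k}.
\]
Assumption B1 says that $h\le 1/2$. Separating the term $k=0$ from the others gives
\begin{equation}\label{e:phi}
\varphi(\rho r)=\max\{h(r),\varphi(r)^2\}.
\end{equation}

\subsection{Proof of the key inequality}

In this subsection we assume only B0, and we establish the following bound.

\begin{prop}\label{p:key}
For every $r>0$,
\[
P(M>3r)\le\int_r^\infty\varphi(t)\,\frac{dt}{t}.
\]
\end{prop}

\begin{remark}
The exponent $2^k$ in $\varphi$ counts the leaves of a binary tree of depth $k$. Such trees are explicit in the renormalization schemes of Sznitman \cite{Szn} and R\'ath \cite{Rath}. Finite configurations are also sorted by diameter, two at one level forming one at the next, in the chunk decomposition of Bravyi and Haah \cite{BH}.
\end{remark}

The main step is the next lemma, our counterpart of Lemma 2.2 of \cite{G09}.

\begin{lemma}\label{l:rec}
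For every $n\ge0$ and $r>0$,
\[
\kappa\,\pi_{n+1}(\rho r)\le\max\bigl\{h(r),(\kappa\,\pi_n(r))^2\bigr\}.
\]
\end{lemma}

\begin{proof}
Let $N$ be the number of points of $\xi$ in $B(0,4\rho r)\times[r,\infty)$, and let
\[
\Delta=\{(x,y)\in B(0,5\rho r)^2 : \|x-y\|\ge 4Cr\}.
\]
We claim that
\begin{equation}\label{e:pointwise}
\one_{\{0\in V_{n+1}(\rho r)\}}\le N+\frac{1}{|B(0,r)|^2}\iint_\Delta \one_{\{x\in V_n(r)\}}\one_{\{y\in V_n(r)\}}\,dx\,dy .
\end{equation}
We may assume that $0\in V_{n+1}(\rho r)$ and $N=0$. Then $B(0,\rho r)$ meets a piece $K$ made of at most $n+1$ balls, with $\rho r<\diam K\le3\rho r$. This piece lies in $B(0,4\rho r)$. Since $N=0$, all its balls have radius less than $r$.

Let $a\in K$. Start from a ball of $K$ that contains $a$. Add the other balls of $K$ one at a time, each meeting the union of the previous ones; this is possible because the balls are open and $K$ is connected. The diameter starts below $2r$ and grows by at most $2r$ at each step. So when it first exceeds $r$, it is at most $3r$. At that stage at most $n$ balls have been used, because $\diam K>3r$. Hence $B(a,r)\subset V_n(r)$.

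Now choose $a,b\in K$ with $\|a-b\|>\rho r$. As $\rho-2>4C$, the set $B(a,r)\times B(b,r)$ lies in $\Delta$. The integrand in \eqref{e:pointwise} equals $1$ on this set, and the claim follows.

A piece of diameter at most $3r$ that meets $B(x,r)$ lies in $B(x,4r)$. The event $\{x\in V_n(r)\}$ is therefore determined by the restriction of $\xi$ to $B(x,4r)\times(0,4r]$. By B0 and stationarity, the two events in the integrand of \eqref{e:pointwise} are independent for $(x,y)\in\Delta$. Taking expectations, and using $|B(0,1)|\le2^d$, we get
\[
\pi_{n+1}(\rho r)\le(8\rho)^d\,r^d\mu([r,\infty))+(5\rho)^{2d}\,\pi_n(r)^2 .
\]
Since $(8\rho)^d\le(5\rho)^{2d}=\kappa/2$, this gives
\[
\kappa\,\pi_{n+1}(\rho r)\le\tfrac12h(r)+\tfrac12(\kappa\,\pi_n(r))^2 .
\]
The average of two numbers is at most their maximum.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:key}]
We have $\kappa\pi_n\le\varphi$ on $(0,\infty)$ for every $n$. Indeed, $\pi_0=0$, and the induction step is Lemma~\ref{l:rec} combined with \eqref{e:phi}. Let $V(t)$ be the increasing union of the sets $V_n(t)$. As $\kappa\ge1$, we obtain
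\[
P\bigl(0\in V(t)\bigr)\le\varphi(t)\qquad\text{for all }t>0.
\]

Let $U$ be the union of the pieces that contain $0$. Each ball of $\xi$ is either contained in $U$ or disjoint from it. Thus $U$ and $\Sigma\setminus U$ are both open, and so $S\subset U$. If $M>3r$, the origin therefore belongs to a piece of some diameter $\delta>3r$. Then $0\in V(t)$ for all $t\in[\delta/3,\delta)$. This interval lies in $(r,\infty)$ and has measure $\ln3>1$ for $dt/t$. Hence
\[
\one_{\{M>3r\}}\le\int_r^\infty\one_{\{0\in V(t)\}}\,\frac{dt}{t},
\]
and it remains to take expectations.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

By B1 we have $h\le1/2$, so $h^{2^k}\le2^{1-2^k}h$. Bounding the supremum by a sum,
\begin{equation}\label{e:kernel}
\varphi(t)\le\sum_{k\ge0}2^{1-2^k}\,h(\rho^{-k-1}t).
\end{equation}
Let $s\ge0$ be such that $\int_{[1,\infty)}\beta^{d+s}\mu(d\beta)<\infty$. This is B2 when $s=0$, and B3 when $s>0$. By Tonelli's theorem,
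\[
J:=\int_1^\infty u^{s-1}h(u)\,du=\kappa^2\int_{[1,\infty)}\frac{\beta^{d+s}-1}{d+s}\,\mu(d\beta)<\infty .
\]
Integrate \eqref{e:kernel}, substitute $u=\rho^{-k-1}t$ in the $k$th term, and use $u^{s-1}h(u)\le1/u$ for $u\le1$. This yields
\begin{equation}\label{e:finite}
\int_1^\infty t^{s-1}\varphi(t)\,dt\le\sum_{k\ge0}2^{1-2^k}\rho^{(k+1)s}\bigl((k+1)\ln\rho+J\bigr)<\infty .
\end{equation}
For $s=0$, Proposition~\ref{p:key} and \eqref{e:finite} show that $P(M>3r)\to0$ as $r\to\infty$. So $S$ is almost surely bounded. For $s>0$, they give
\[
E\bigl((M/3)^s\bigr)\le1+\int_1^\infty sr^{s-1}P(M>3r)\,dr\le1+\int_1^\infty t^{s-1}\varphi(t)\,dt<\infty .
\]
The theorem is proved. \qed

\section{Proof of Theorem \ref{t:quant} (quantitative bounds)}\label{s:quant}

\begin{proof}[Proof of item 1]
We integrate over $(0,\infty)$ instead of $(1,\infty)$. By Proposition~\ref{p:key} and \eqref{e:kernel},
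\[
E\bigl((M/3)^s\bigr)\le\int_0^\infty t^{s-1}\varphi(t)\,dt
\le\Bigl(\sum_{k\ge0}2^{1-2^k}\rho^{(k+1)s}\Bigr)\int_0^\infty u^{s-1}h(u)\,du .
\]
The series converges, and the last integral equals $\kappa^2(d+s)^{-1}\int_{(0,\infty)}\beta^{d+s}\mu(d\beta)$.
\end{proof}

\begin{proof}[Proof of item 2]
We have $h\le1/2$ everywhere and $h(t)\le e^{-at^\gamma/2}$ for large $t$. So there is $c>0$ such that $h(t)\le e^{-4ct^\gamma}$ for all $t>0$. Since $\rho^\gamma=2$, every term in the supremum that defines $\varphi(t)$ is at most $e^{-2ct^\gamma}$. For $r\ge1$, Proposition~\ref{p:key} now gives
\[
P(M>3r)\le e^{-cr^\gamma}\int_1^\infty e^{-ct^\gamma}\,\frac{dt}{t}.
\]
The result holds with $b=3^{-\gamma}c$.
\end{proof}

\end{document}
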